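\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ent}{\mathrm{H}}
\newcommand{\mi}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Long induced paths in two-coloured regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the induced size-Ramsey number of the path satisfies $\hat R_{\ind}(P_n)\le 210n$ for large $n$. The previous bound, due to Dragani\'c, Glock and Krivelevich, was $5\cdot 10^7n$. Our host graph is a random $8$-regular graph. The main tool is an algorithm which, inside an arbitrarily weak expander, joins many short induced paths equipped with bypasses into one induced path, losing only a vanishing proportion of their vertices.
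\end{abstract}

\section{Introduction}

The \emph{induced size-Ramsey number} $\hat R_{\ind}(H)$ is the least number of edges in a graph $G$ such that every red/blue colouring of $E(G)$ has a monochromatic copy of $H$ that is induced in $G$. Answering a question of Graham and R\"odl, Haxell, Kohayakawa and {\L}uczak~\cite{HKL} proved that this number is linear for the $n$-vertex path $P_n$, and that the same holds for any fixed number $k$ of colours. Their constants come from the regularity lemma. Dragani\'c, Glock and Krivelevich~\cite{DGK} used a variant of depth first search to obtain
\[
\hat R_{\ind}(P_n)\le 5\cdot10^7n,
\]
as well as the bound $O(k^3\log^4k)n$ for $k$ colours. The dependence on $k$ has since been sharpened in~\cite{DK} and~\cite{Multi}, but to our knowledge the two-colour constant has not been improved. We reduce it by more than five orders of magnitude.

\begin{theorem}\label{thm:main}
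For all sufficiently large $n$ we have $\hat R_{\ind}(P_n)\le 210n$.
\end{theorem}

We do not determine the optimal constant. The lower bound $(3.75-o(1))n$ of Bal and DeBiasio~\cite{BD}, which holds even for non-induced paths, shows that Theorem~\ref{thm:main} is within a factor of $56$ of the truth. The theorem follows by taking $N=\lfloor 105n/2\rfloor$ in the next result.

\begin{theorem}\label{thm:regular}
With high probability (whp), every red/blue colouring of the edges of a uniformly random $8$-regular graph on $N$ vertices has a monochromatic induced path on at least $2N/105$ vertices.
\end{theorem}

The argument in~\cite{DGK} works with vertex sets small enough to span fewer than two edges per vertex, which forces the path to be very short compared with the host graph. We instead pack many short induced paths greedily into a monochromatic expander, and join them afterwards. Expansion and local sparsity then affect only the error terms. The constant depends on two quantities: the number of edges by which the expander exceeds a tree, and the rate at which the packing uses these edges up.

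The packing and joining are carried out in Section~\ref{sec:link}. In Section~\ref{sec:ramsey} we estimate the first quantity by an entropy inequality and the second by eigenvalues. The idea of joining long non-backtracking walks by short paths has been used for the many-colour problem; see \cite[Section~5]{WW} and~\cite{Multi}. Finding expanders in locally sparse graphs by an extremal choice is in the spirit of Krivelevich~\cite{K}.

Logarithms are natural, and $\log^+t=\max\{\log t,0\}$. We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of a graph $F$, and call $\sur(F)=e(F)-v(F)$ its \emph{surplus}.

\section{Joining induced paths}\label{sec:link}

Throughout this section $N\to\infty$, and
\[
r=\lceil(\log N)^{1/4}\rceil,\qquad \ell=6\lceil\log^2N\rceil,\qquad m=\ell^4.
\]
Thus any fixed power of $\ell$ is $e^{o(r)}$. We work in a graph $G$ with at most $N$ vertices, maximum degree at most $8$ and girth greater than $r^3$. Distances are measured in $G$. Two vertices \emph{touch} if they are equal or adjacent in $G$, and two sets touch if a vertex of one touches a vertex of the other.

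A subgraph $J\subseteq G$ is an \emph{expander} if, for some $\gamma>0$ independent of $N$, it has at least $\gamma N$ vertices, and at least $\gamma|S|$ edges of $J$ leave each $S\subseteq V(J)$ with $|S|\le v(J)/2$. Implicit constants may depend on $\gamma$. Note that $J$ need not be induced in $G$.

\subsection{Links and chains}

A \emph{link} from $y$ to $z$ in $J$ is a sequence $y=w_0,\dots,w_\ell=z$ in which consecutive terms are equal or adjacent in $J$, and $w_i,w_j$ do not touch whenever $|i-j|\ge r$. In any sequence $w_0,\dots,w_\ell$, the terms with $r\le i\le\ell-r$ are called \emph{central}.

Links will come from the lazy random walk on an expander $J$, which stays put with probability $1/2$ and otherwise moves to a uniformly random neighbour. Let $M$ be its transition matrix and $\pi$ its stationary distribution, so that $\pi(w)=\Theta(1/N)$ for $w\in V(J)$. Cheeger's inequality (see~\cite{LP}) gives $|M^t(u,w)-\pi(w)|=O(e^{-ct})$ for a constant $c>0$. Hence
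\begin{equation}\label{eq:mix}
M^t(u,w)\le e^{-\Omega(r)}\ \text{ for }t\ge r,\qquad
M^t(u,w)=(1+o(1))\pi(w)\ \text{ for }t\ge\ell/3.
\end{equation}

\begin{lemma}\label{lem:bridge}
Let $y,z$ be vertices of an expander $J$ with $\dist(y,z)\ge4r$. Let $W=(w_0,\dots,w_\ell)$ be the lazy walk from $y$, conditioned to end at $z$.
\begin{enumerate}[label=(\alph*)]
\item The probability that a given vertex touches a central term of $W$ is at most $e^{-\Omega(r)}$.
\item The probability that $W$ is not a link is at most $e^{-\Omega(r)}$.
\item Suppose that the unconditioned lazy walks of length $\ell$ from $y$ and from $z$ each touch a set $Z$ with probability at most $1/3$. Then $W$ touches $Z$ with probability at most $2/3+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mathbb P(w_i=u)=M^i(y,u)M^{\ell-i}(u,z)/M^\ell(y,z)$. For a central term, one exponent in the numerator is at least $\ell/2$ and the other is at least $r$. So (a) follows from~\eqref{eq:mix} and a union bound.

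For (b), fix $i,j$ with $j-i\ge r$. If neither term is central, then $i<r$ and $j>\ell-r$, and the terms cannot touch because $\dist(y,z)\ge4r$. Otherwise, they touch with probability
\[
\frac1{M^\ell(y,z)}\sum_{u,w\text{ touching}}M^i(y,u)\,M^{j-i}(u,w)\,M^{\ell-j}(w,z).
\]
Here the middle exponent and at least one outer exponent are at least $r$, and some exponent is at least $\ell/3$. So the product of the middle factor and a suitable outer factor is at most $e^{-\Omega(r)}/N$. The other outer factor sums to $O(1)$, since by reversibility both the row and the column sums of $M^t$ are bounded. A union bound over $i,j$ gives (b).

Finally, the conditioning multiplies the probability of each trajectory $w_0,\dots,w_{\ell/2}$ by $M^{\ell/2}(w_{\ell/2},z)/M^\ell(y,z)=1+o(1)$. By reversibility the same holds for the second half read backwards from $z$. This gives (c).
\end{proof}

A walk joining two of our short paths will usually pass next to many of the others. We therefore equip each path with bypasses, so that such damage can be repaired.

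\begin{defin}
A path $P=p_0\dots p_{m^2}$ is \emph{straight} if $\dist(p_i,p_j)\ge\min\{|i-j|,4r\}$ for all $i,j$. Its \emph{sections} are the $m$ subpaths $p_{(i-1)m}\dots p_{im}$. A \emph{chain} consists of a straight path $P$ and, for each section, a link between its ends, called its \emph{bypass}. We require that the central terms of each bypass touch neither $P$ nor any other bypass.
\end{defin}

Every straight path in an expander extends to a chain in that expander. Indeed, choose the bypasses independently as in Lemma~\ref{lem:bridge}. There are only $\ell^{O(1)}$ events to avoid, and by (a) and (b) each has probability at most $e^{-\Omega(r)}$.

\subsection{The algorithm}

The input is an expander $J$ containing $q=\Omega(N/m^2)$ chains, no two of which touch. As in depth first search, we maintain a stack, whose entries are now chains. Consecutive entries are joined by links in $J$, which we call \emph{connectors}. We also maintain a set $Z$ of protected vertices. Initially the stack is empty and $Z$ is the union of all bypasses.

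At any moment, a vertex of $J$ is \emph{safe} if the lazy walk of length $\ell$ from it touches $Z$ with probability at most $1/3$. A section is \emph{good} if it contains a safe vertex and touches none of the connectors built so far. Otherwise it is \emph{bad}. A chain is \emph{bad} if it has at least $\ell^3$ bad sections, and \emph{good} otherwise.

\medskip\noindent\textbf{One round}
\begin{enumerate}
\item If the top chain of the stack is bad, discard it and begin a new round.
\item Otherwise, find a good chain $Q'$ that has never been on the stack and is at distance at least $4r$ from the top chain $Q$. Stop if there is none, and otherwise push $Q'$. If the stack was empty, ignore the distance condition and skip the next step.
\item Choose a good section $R$ among the last $\ell^3$ sections of $Q$, a good section $R'$ among the first $\ell^3$ sections of $Q'$, and safe vertices $y\in R$ and $z\in R'$. Build a connector $W$ from $y$ to $z$ that does not touch $Z$ and whose central terms do not touch $R\cup R'$. Call $R,R'$ the \emph{ports} of $W$, and add the vertices of $W$, $R$ and $R'$ to $Z$.
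\end{enumerate}

The connector exists, since by Lemma~\ref{lem:bridge} the conditioned walk is suitable with probability at least $1/3-o(1)$. Each chain is pushed at most once, so the algorithm terminates and builds at most $q$ connectors. It has the following properties.

\begin{enumerate}[label=(\Alph*)]
\item\label{A} A connector touches no bypass, no other connector, and no port of another connector.
\item\label{B} A bad chain stays bad.
\item\label{C} At every moment, $O(q\ell)$ sections touch a connector, and $O(q/\ell)$ chains are bad.
\end{enumerate}

Property~\ref{A} holds because connectors avoid $Z$ and ports are good when chosen. Property~\ref{B} holds because $Z$ and the set of connectors only grow. The first part of~\ref{C} follows from the degree bound. For the second, note that $|Z|=O(qm\ell)$. A stationary walk of length $\ell$ touches $Z$ with probability $O(\ell|Z|/N)$, so only $O(\ell|Z|)=O(qm\ell^2)$ vertices are unsafe. Hence $O(q\ell^2)$ sections are bad, and $O(q/\ell)$ chains are bad.

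\begin{theorem}\label{thm:join}
Suppose that an expander $J$ contains $q=\Omega(N/m^2)$ chains, no two of which touch. Then $J$ contains a path on at least $(1-o(1))qm^2$ vertices that is induced in $G$.
\end{theorem}

\begin{proof}
Run the algorithm. By~\ref{B}, each chain missing from the final stack is bad, or is at distance less than $4r$ from the top chain. There are $O(m^28^{4r})=N^{o(1)}$ chains of the second kind. By~\ref{C}, the final stack therefore has $(1-o(1))q$ chains.

Form a walk through these chains from bottom to top, using the connectors between them. In each chain, follow the entry port from the connector to the last vertex of that port. Then cross each section before the exit port, using its bypass if the section touches any connector ever built, and using the section itself otherwise. Finally, follow the exit port up to the next connector. In the bottom chain we start at $p_0$, and in the top chain we finish at $p_{m^2}$. The number of sections traversed in full is at least
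\[
(1-o(1))q(m-2\ell^3)-O(q\ell)=(1-o(1))qm.
\]

We claim that two terms of this walk that touch are at most $4r$ steps apart. Suppose first that one of them is on a connector $W$, with $y,z,R,R'$ as in Step~3. If the other is on $W$ as well, the definition of a link applies. If not, then by~\ref{A} and the choice of route it is on $R$ or $R'$. The first term is then not central, so by symmetry we may assume it is fewer than $r$ steps from $y$. The second term is within distance $r$ of $y$, so it lies on $R$. By straightness it is at most $r$ steps from $y$.

Now suppose that neither term is on a connector, so that both belong to the same chain. If one is central in a bypass, the other is on the same bypass, and again the definition of a link applies. Otherwise, replace each term that is on a bypass by the nearer end of that bypass, moving it by fewer than $r$ steps. We obtain terms $p_i,p_j$ at distance at most $2r$, so $|i-j|\le2r<m$ by straightness. No bypass lies between them, so they are at most $2r$ steps apart. This proves the claim.

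By the claim and the girth assumption, every edge of $G$ between two vertices of the walk is used by the walk, and so belongs to $J$. Take a shortest path between the ends of the walk inside its vertex set. This is a path of $J$ that is induced in $G$.

Consider a term $u$ of a fully traversed section, at least $4r$ steps from both ends of the section. By the claim and straightness, no earlier term of the walk touches a later one. Our path must therefore pass through $u$. Hence it has at least $(1-o(1))qm(m-8r)$ vertices.
\end{proof}

\subsection{Packing chains}

Call $G$ \emph{locally sparse} if for every $\eps>0$ there is $\alpha>0$ such that, for large $N$, each non-empty set $S$ of at most $\alpha N$ vertices spans fewer than $(1+\eps)|S|$ edges. For a non-empty subgraph $F\subseteq G$ of minimum degree at least $2$, and for $u\in V(F)$, put
\[
c_F(u)=\sum_{w\in N_G(u)\cap V(F)}(d_F(w)-1)-2(d_F(u)-1),
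\qquad
\kappa(F)=\frac{\sum_u d_F(u)c_F(u)}{\sum_u d_F(u)}.
\]
As we shall see, $c_F(u)$ measures the surplus lost by putting $u$ on an induced path.

\begin{theorem}\label{thm:pack}
Let $G$ be locally sparse. Fix $\xi>0$ and a non-decreasing function $K\colon[0,\xi]\to(0,\infty)$. Let $J\subseteq G$ be an expander such that
\begin{itemize}
\item $\sur(J)\ge\xi N$;
\item $\kappa(F)\le K(\sur(F)/N)$ for all non-empty $F\subseteq J$ with minimum degree at least $2$ and $\sur(F)\le\xi N$.
\end{itemize}
Then $J$ contains a path that is induced in $G$ and has at least $(1-o(1))N\int_0^\xi dx/K(x)$ vertices.
\end{theorem}

\begin{proof}
Extend $K$ by setting $K(x)=K(\xi)$ for $x>\xi$. Fix a small $\eps>0$ and define
\[
\phi(F)=\sur(F)-\eps v(F)-\frac\eps N\sum_Cv(C)^2,
\]
where $C$ runs over the components of $F$. Then $\phi(F)\ge\sur(F)-2\eps N$.

Let $J_0$ be a connected spanning subgraph of $J$ with surplus $\lfloor\xi N\rfloor$. As $J_0$ is connected, none of its subgraphs has larger surplus. Given $J_i$, let $\Phi_i\ge0$ be the maximum of $\phi$ over its subgraphs, including the empty one. As long as $\Phi_i>0$, we shall find a chain in $J_i$, and obtain $J_{i+1}$ by deleting all vertices that touch it.

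Let $F\subseteq J_i$ attain $\Phi_i>0$. Deleting a component $C$ cannot increase $\phi$, so $e(C)\ge(1+\eps)v(C)$, and hence $v(C)\ge\alpha N$. Deleting the edges of a cut cannot increase $\phi$ either, so at least $2\eps|S|(v(C)-|S|)/N$ edges of $C$ leave each $S\subseteq V(C)$. Thus every component of $F$ is an expander. Moreover, $F$ has minimum degree at least $2$ and has no path consisting of more than $1/\eps$ vertices of degree $2$, since deleting an offending vertex or path would increase $\phi$.

Let $P=p_0\dots p_{m^2}$ be the non-backtracking random walk on $F$, started from a uniformly random directed edge. All its directed edges are uniformly distributed, so $\mathbb E\,c_F(p_j)=\kappa(F)$ for every $j$. We check that $P$ is straight whp. For $0\le k-j\le r^2$, the girth assumption gives $\dist(p_j,p_k)=k-j$. For $k-j>r^2$, condition on the walk up to time $k-r^2$. Its possible continuations of length $r^2$ have distinct endpoints, again by the girth. Each passes through $\Omega(r^2)$ vertices of degree at least $3$, and so has probability $2^{-\Omega(r^2)}$. Only $e^{O(r)}$ vertices lie within distance $4r$ of $p_j$, so a union bound applies.

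Since $c_F$ is bounded, we can therefore fix a straight path $P$ in $F$ with
\[
\sum_{u\in P}c_F(u)\le(\kappa(F)+o(1))m^2.
\]
Extend it to a chain in its component of $F$.

Let $D$ be the set of vertices of $F$ that touch $P$. Deleting $D$ lowers the surplus by $\sum_{w\in D}(d_F(w)-1)-e(F[D])$. Every vertex of $D$ has a $G$-neighbour on $P$, and the inner vertices of $P$ have two. Hence
\[
\sum_{w\in D}(d_F(w)-1)\le\sum_{u\in P}\ \sum_{w\in N_G(u)\cap V(F)}(d_F(w)-1)-\sum_{u\in P}(d_F(u)-1)+O(1).
\]
As $P$ is induced, counting the edges that meet it gives $e(F[D])\ge\sum_{u\in P}(d_F(u)-1)$. So the surplus drops by at most $\sum_{u\in P}c_F(u)+O(1)$. The vertices touching the bypasses cost a further $O(m\ell)=o(m^2)$. Deleting vertices does not increase the two terms subtracted in the definition of $\phi$. Consequently,
\[
0\le\Phi_i-\Phi_{i+1}\le\bigl(K(\Phi_i/N+2\eps)+o(1)\bigr)m^2.
\]
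In particular $\Phi_i-\Phi_{i+1}\le\eps N$, and so
\[
N\int_{\Phi_{i+1}/N}^{\Phi_i/N}\frac{dx}{K(x+3\eps)}\le(1+o(1))m^2.
\]

Suppose that the process ends after $q$ steps. Summing over $i$, and using $\Phi_0\ge(\xi-3\eps)N$ and $\Phi_q=0$, we get $qm^2\ge(1-o(1))N\int_{3\eps}^\xi dx/K(x)$. No two of the $q$ chains touch, so Theorem~\ref{thm:join} applies to them in $J$. Since $\eps$ was arbitrarily small, the result follows.
\end{proof}

\section{The two-colour bound}\label{sec:ramsey}

Beck~\cite{B} proved that the ordinary size-Ramsey number of $P_n$ is linear, and Dudek and Pra{\l}at~\cite{DP} obtained the bound $74n$ using random regular graphs. Anastos and Bal~\cite{AB} showed that degree $5$ already suffices to force a monochromatic cycle of linear length. We use degree $8$, and first collect the facts we need about this host graph.

Given a labelling of the vertices of a regular graph, let $X,X'$ be the labels at the two ends of a uniformly random directed edge. Write $\ent$ for entropy, and $\mi(X;X')=2\ent(X)-\ent(X,X')$ for mutual information. The last property below is the standard edge--vertex entropy inequality (see, for example,~\cite{BS}).

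\begin{lemma}\label{lem:random}
A uniformly random $8$-regular graph $G$ on $N$ vertices whp satisfies the following.
\begin{enumerate}
\item The second largest eigenvalue of its adjacency matrix is at most $5.3$.
\item $G$ is locally sparse and has at most $\sqrt N$ cycles of length at most $r^3$.
\item Every labelling with at most $324$ labels satisfies $4\mi(X;X')\le\ent(X)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Friedman~\cite{F} proved that, for fixed $d\ge3$, the second eigenvalue of a random $d$-regular graph is whp at most $2\sqrt{d-1}+o(1)$. As $2\sqrt7<5.3$, this gives Property~1. For the rest we may use the configuration model, which is simple with probability bounded away from zero.

The expected number of cycles of length at most $r^3$ is $O(8^{r^3})=N^{o(1)}$. For $s\le N/4$, the expected number of $s$-sets spanning at least $(1+\eps)s$ edges is at most $\binom Ns2^{8s}(2s/N)^{(1+\eps)s}$. The sum of these bounds over $1\le s\le\alpha N$ tends to zero if $\alpha=\alpha(\eps)$ is small. A diagonal argument covers all $\eps$ at once, giving Property~2.

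Finally, fix one of the polynomially many possible distributions of $(X,X')$. Up to factors $e^{o(N)}$, there are $e^{N\ent(X)}$ ways to label the vertices, and $e^{8N\ent(X'\mid X)}$ ways to prescribe for each half-edge the label of its partner. The random pairing respects such a prescription with probability $e^{-4N\ent(X,X')+o(N)}$. So the expected number of labellings with this distribution is $\exp\bigl(N(\ent(X)-4\mi(X;X'))+o(N)\bigr)$, and Property~3 follows.
\end{proof}

From now on $G$ has these properties. Let $G'$ be obtained from $G$ by deleting one vertex from each cycle of length at most $r^3$. The results of Section~\ref{sec:link} apply to $G'$, and an induced path in $G'$ is induced in $G$.

\subsection{A monochromatic expander with large surplus}

\begin{lemma}\label{lem:expander}
For every red/blue colouring of $E(G)$, there is a monochromatic expander $J\subseteq G'$ with $\sur(J)\ge N/3$.
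\end{lemma}

\begin{proof}
Fix a small absolute constant $\eps>0$. For each colour, choose a partition of $V(G)$ maximising $\sum_C\bigl(e(C)-\eps|C|^2/N\bigr)$, where $e(C)$ counts the edges of $G'$ of that colour inside the part $C$. Comparison with the trivial partition shows that at most $\eps N$ edges of $G'$ of that colour run between parts. Comparison with splitting $C$ shows that at least $2\eps|S||C\setminus S|/N$ such edges join each $S\subseteq C$ to $C\setminus S$. A part with $e(C)-|C|\ge N/3$ has at least $N/9$ vertices, so it spans the required expander. Suppose that there is no such part.

In each partition, repeatedly merge two parts of size less than $N/17$, until at most one part of this size remains. Each partition now has at most $18$ parts, and the parts created by merging have size less than $N/6$. Write $v_C=|C|/N$ and $e_C=e(C)/N$. With $C$ running over the parts of both partitions, we have
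\begin{equation}\label{eq:parts}
\sum_Cv_C=2,\qquad \sum_Ce_C=4-O(\eps),\qquad e_C\le v_C+\tfrac13\ \text{ if }v_C\ge\tfrac16.
\end{equation}

Label each vertex by its red part $R$ and its blue part $B$, and put $\pi_{RB}=|R\cap B|/N$. Give each part the weight
\[
a_C=\frac7{12\max\{v_C,1/6\}}.
\]
For two labels, let $\omega$ be $\eps$ plus the largest weight of a part they share, or just $\eps$ if they share none. Let $X''$ be an independent copy of $X$. The inequality $\log t\le t-1$ gives
\begin{equation}\label{eq:var}
\mi(X;X')\ge\mathbb E\log\omega(X,X')-\mathbb E\,\omega(X,X'')+1.
\end{equation}
All but $O(\eps N)$ of the $4N$ edges of $G$ are counted in some $e(C)$. So by~\eqref{eq:parts},
\begin{equation}\label{eq:first}
4\,\mathbb E\log\omega(X,X')\ge4\log\tfrac72-\sum_C(v_C+\tfrac13)\log^+(6v_C)-O(\eps\log\tfrac1\eps).
\end{equation}
By inclusion--exclusion,
\begin{equation}\label{eq:second}
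4\,\mathbb E\,\omega(X,X'')=4\eps+\sum_Cv_C\min\{14v_C,\tfrac73\}-\sum_{R,B}4\min\{a_R,a_B\}\pi_{RB}^2.
\end{equation}
To estimate the last sum, note that $4\min\{a_R,a_B\}\ge7/(\max\{1,3v_R\}\max\{1,3v_B\})$. Applying $t\ge\frac23(1+\log\frac{3t}2)$ with $t=4\min\{a_R,a_B\}\pi_{RB}$, we obtain
\begin{equation}\label{eq:third}
\sum_{R,B}4\min\{a_R,a_B\}\pi_{RB}^2\ge\frac23\Bigl(1+\log\tfrac{21}2-\ent(X)-\sum_Cv_C\log^+(3v_C)\Bigr).
\end{equation}

Now combine \eqref{eq:var}--\eqref{eq:third} with Property~3 of Lemma~\ref{lem:random} and with the bound $\ent(X)\le-\sum_Cv_C\log v_C$. For small $\eps$ and large $N$ this yields
\begin{equation}\label{eq:lower}
\sum_Cv_C\,g(v_C)\ge4\log\tfrac72+\tfrac{14}3+\tfrac23\log\tfrac{21}2-O(\eps\log\tfrac1\eps)>11.245,
\end{equation}
where
\[
g(v)=\Bigl(1+\frac1{3v}\Bigr)\log^+(6v)+\min\{14v,\tfrac73\}-\tfrac53\log v+\tfrac23\log^+(3v).
\]
We bound $g$ on four intervals.
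\begin{itemize}
\item On $[\frac13,1]$ we have $g(v)=\frac73+\log6+\frac23\log3+2\frac{\log(6v)}{6v}\le4.858+\frac2e<5.596$.
\item On $[\frac16,\frac13]$ we have $g(v)=\frac73+\frac53\log6+h(6v)<5.32+h(6v)$, where $h(u)=(\frac2u-\frac23)\log u$ is concave on $[1,2]$. Since $h(1.6)<0.2742$ and $|h'(1.6)|<0.0027$, we get $h<0.276$, and so $g(v)<5.596$.
\item On $[\frac1{17},\frac16]$ the function $g(v)=14v-\frac53\log v$ is convex, and is less than $5.55$ at both ends.
\item On $(0,\frac1{17}]$ the function $f(v)=v(g(v)-5.596)$ is concave, as $f''(v)=28-\frac5{3v}$. Since $f(0.017)<0.0244$ and $|f'(0.017)|<0.005$, we get $f(v)<0.025$.
\end{itemize}
At most two parts have $v_C<1/17$. Therefore $\sum_Cv_Cg(v_C)\le2\cdot5.596+2\cdot0.025=11.242$, contradicting~\eqref{eq:lower}.
\end{proof}

\subsection{The cost of a path vertex}

\begin{lemma}\label{lem:cost}
Let $F\subseteq G$ be non-empty, with minimum degree at least $2$ and surplus $xN$, where $0\le x\le1/3$. Then $\kappa(F)\le15.1+15x$.
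\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $G$, and put $\langle f,h\rangle=\frac1N\sum_uf(u)h(u)$. By Property~1 of Lemma~\ref{lem:random}, every real vector $h$ satisfies
\begin{equation}\label{eq:spec}
\langle h,Ah\rangle\le5.3\langle h,h\rangle+2.7\Bigl(\frac1N\sum_uh(u)\Bigr)^2.
\end{equation}
Let $\one$ be the indicator of $V(F)$, and let $a$ be the degree vector of $F$, extended by zero. Put $\sigma=v(F)/N$, $s_1=\langle a,\one\rangle=2(\sigma+x)$ and $s_2=\langle a,a\rangle$. Since $(a-2)(a-8)\le0$ on $V(F)$, we have $s_2\le10s_1-16\sigma=4\sigma+20x$. By definition, $\kappa(F)=T/s_1$, where
\[
T=\langle a,A(a-\one)\rangle-2s_2+2s_1.
\]
We have
\[
\langle a,A(a-\one)\rangle=\langle a,Aa\rangle-\langle a,A\one\rangle
=\langle a+\one,A(a+\one)\rangle-\langle3a+\one,A\one\rangle,
\]
and $A\one\ge a$ coordinatewise. Applying~\eqref{eq:spec} to $a$ and to $a+\one$ gives, respectively,
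\begin{align*}
T&\le2.3s_2+2s_1+2.7s_1^2\le13.2\sigma+50x+10.8(\sigma+x)^2,\\
T&\le0.3s_2+11.6s_1+5.3\sigma+2.7(s_1+\sigma)^2\le29.7\sigma+29.2x+2.7(3\sigma+2x)^2.
\end{align*}
Hence $T-(15.1+15x)s_1$ is bounded above by each of
\begin{align*}
Q_1(\sigma)&=10.8\sigma^2-8.4\sigma x-19.2x^2-17\sigma+19.8x,\\
Q_2(\sigma)&=24.3\sigma^2+2.4\sigma x-19.2x^2-0.5\sigma-x.
\end{align*}
Both are convex in $\sigma$. Also $Q_1(1)=-6.2+11.4x-19.2x^2<0$ and $Q_2(0)\le0$. Substituting $\sigma_0=x(1.18-x)$ and using $x^3\le x^2/3$, we find
\begin{align*}
Q_1(\sigma_0)&\le x(-0.26+2.93x-13.4x^2)\le0,\\
Q_2(\sigma_0)&\le x(-1.59+18x-51.6x^2)\le0,
\end{align*}
since both quadratics have negative discriminant. So $Q_2\le0$ on $[0,\sigma_0]$ and $Q_1\le0$ on $[\sigma_0,1]$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:regular} and~\ref{thm:main}]
Let $G$ satisfy Lemma~\ref{lem:random}, and colour its edges red and blue. Lemma~\ref{lem:expander} gives a monochromatic expander $J\subseteq G'$ with surplus at least $N/3$. By Lemma~\ref{lem:cost}, we can apply Theorem~\ref{thm:pack} in $G'$ with $\xi=1/3$ and $K(x)=15.1+15x$. Since
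\[
\int_0^{1/3}\frac{dx}{15.1+15x}=\frac1{15}\log\frac{201}{151}>0.01906>\frac2{105},
\]
for large $N$ we obtain a monochromatic induced path on at least $2N/105$ vertices. This proves Theorem~\ref{thm:regular}.

For $N=\lfloor105n/2\rfloor$, the graph $G$ has $4N\le210n$ edges and the path has more than $n-1$ vertices. This proves Theorem~\ref{thm:main}.
\end{proof}

\end{document}
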